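\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title{$p$-adic solubility of quartic surfaces\\ and Ramanujan's $\tau$-function}
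\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $f$ be a form of degree $d$ in $n+1$ variables with coefficients in $\Z_p$. We call $f$ \textit{soluble} if it has a zero in $\PP^n(\Q_p)$. The forms are parametrized by $\Z_p^M$, where $M=\binom{n+d}{d}$, and we write
\[
\rho_{d,n}(p):=\mu(\{f\in\Z_p^M \mid f \text{ is soluble}\})
\]
where $\mu$ is the Haar measure of total mass $1$. These numbers are the local factors in the theorem of Poonen and Voloch: for $d,n\geq 2$ and $(d,n)\neq(2,2)$, the proportion of hypersurfaces over $\Q$ having points everywhere locally is a real density times $\prod_p\rho_{d,n}(p)$ (see \cite{PV}).

In the cases which have been computed, $\rho_{d,n}(p)$ is a rational function of $p$. This is known for $n=1$ (\cite{BCFG}), for quadrics of every dimension (\cite{BCFJK}), for plane cubics (\cite{BCF1}) and for cubics of every dimension (\cite{BK2}). The same holds for curves of bidegree $(2,2)$ (\cite{FHP}). For some other families one has to discard finitely many primes, or to use one rational function for each residue class of $p$ modulo a fixed integer (see \cite{BCF2}, \cite{BK1}, \cite{KK}). The general theory gives much less. It expresses $\rho_{d,n}(p)$, for large $p$, in terms of rational functions and of the numbers of $\F_p$-points of some unspecified varieties (see \cite{Pa}, \cite{DL}). Such varieties do appear when one builds them into a counting problem (\cite{dS}), but this does not tell us what happens for the family of all hypersurfaces of a given degree.

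This leaves the question of whether $\rho_{d,n}(p)$ is always a rational function of $p$ for large $p$, at least after the primes are divided into finitely many classes. We will show that the answer is no, already in degree $4$, which is the lowest degree not covered by the results above. More precisely, \textit{for every rational function $R$, the primes with $\rho_{4,3}(p)=R(p)$ have density zero} (Theorem \ref{main}). The reason is the formula
\begin{equation}
\label{quartic-formula}
1-\rho_{4,3}(p)\equiv \frac{1}{2p^{16}}\left(\sum_{i=0}^{16}\frac{(-1)^i}{i!}-\frac{47}{128\cdot 10!}\,\frac{\tau(p)}{p^{11}}-\frac{1}{16\cdot 14!}\,\frac{t_{16}(p)}{p^{15}}\right)
\end{equation}
in which $\tau(p)$ and $t_{16}(p)$ are the coefficients of the normalized cusp forms of level one and weights $12$ and $16$. The congruence is modulo ``terms of dimension at most $-17$'', a notion which we define in Section \ref{leading-terms}. We obtain the same non-rationality for surfaces of degree $7$ in $\PP^3$, and for an infinite family of cyclic covers of the plane which begins with the K3 double planes (Theorem \ref{covers}).

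The known formulas are found by solving recursions which follow a form through all its degenerations. We will only need the most likely way of being insoluble. For a quartic surface, this is to reduce to two conjugate quadrics meeting in a curve of genus one. The second $p$-adic digit of $f$ cuts out $16$ points on this curve, and in general $f$ is soluble exactly when one of them is rational. Averaging over the moduli stack of the curve produces the cusp forms. The term involving $\tau(p)$ in (\ref{quartic-formula}) is $O(p^{-43/2})$, far smaller than the terms we neglect, so a comparison of sizes cannot detect it. Instead we use motivic integration to bound the dimension of the neglected terms, and Hodge--Tate weights to show that they cannot cancel it.

The occurrence of Hecke traces in averages over elliptic curves goes back to Birch (\cite{Bi}). It was applied to configurations of points on cubic curves over finite fields by Kaplan (\cite{Ka}), and Kaplan and Matei expect non-polynomial counts for intersections of plane curves of higher degree (\cite{KM}, Remark 2). Passing from point counts to Hodge numbers by $p$-adic Hodge theory is a standard device (see \cite{It}), and non-Tate cohomology is the usual obstruction to polynomial point counts for moduli spaces (see \cite{CLPW}).

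\begin{convention}
The following will be in force throughout.
\begin{itemize}
\item[(1)] The prime $p$ is always sufficiently large. A \textit{function of $p$} takes rational values, and two such functions are identified if they agree for large $p$. Implied constants do not depend on $p$. The density of a set of primes is its natural density.
\item[(2)] A bar denotes reduction modulo $p$. The degree of $R\in\Q(T)$ is the degree of its numerator minus that of its denominator.
\item[(3)] A family of subsets of $\F_p^M$ is \textit{definable} if it is given by one formula in the language of rings. A family of subsets of $\Z_p^M$ is \textit{definable} if it is given by one formula in the Denef--Pas language, which has sorts for the valued field, the residue field and the value group. The formulas have no parameters. In particular we may speak of $\bar{x}$ and of congruences modulo $p^2$.
\item[(4)] $t_w(p)$ is the trace of the Hecke operator $T_p$ on the cusp forms of weight $w$ for $\mathrm{SL}_2(\Z)$. Thus $t_{12}=\tau$, and $t_w=0$ if $w$ is odd, if $w<12$ or if $w=14$.
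\end{itemize}
\end{convention}

\section{Leading terms of $p$-adic measures}
\label{leading-terms}

In this section we introduce a filtration on functions of $p$ which is finer than the filtration by order of growth. We then show that the two agree on the measures of definable sets.

\begin{definition}
For $c\in\Z$, let $\M_c$ be the $\Q$-vector space spanned by the functions $R(p)\cdot|Y(\F_p)|$, where $R\in\Q(T)$, $Y$ is a scheme of finite type over $\Z$, and
\[
\deg R+\dim Y_{\Q}\leq c \text{.}
\]
\end{definition}

We have $\M_{c-1}\subset\M_c$ and $\M_c\cdot\M_{c'}\subset\M_{c+c'}$. If $F\in\M_0$ and $R$ has leading term $aT^c$ at infinity, then
\begin{equation}
\label{scaling}
R(p)F(p)\equiv ap^cF(p) \pmod{\M_{c-1}} \text{.}
\end{equation}
Every element of $\M_c$ is $O(p^c)$. The converse fails, as we will see for $\tau(p)p^{-11}$, which is $O(p^{-5})$ but does not lie in $\M_{-1}$.

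\begin{lemma}
\label{finite-sets}
Let $S_p\subset\F_p^M$ be definable, and suppose that $|S_p|=O(p^c)$ with $c\in\Z$. Then $|S_p|\in\M_c$. The same holds if $S_p$ is the set of $\F_p$-points of a scheme of finite type over $\Z$.
\end{lemma}

\begin{proof}
The second statement follows from the first by cutting the scheme into affine pieces. For the first, we use Galois stratification (\cite{FS}; see also \cite{DL}, Section 2). After inverting an integer, affine $M$-space is partitioned into finitely many normal integral locally closed subschemes $U$, flat over $\Z$, with the following property. Each $U$ has a connected Galois \'etale cover $C\to U$, with group $G$ say, and a conjugation-stable family of cyclic subgroups of $G$, such that $x\in U(\F_p)$ lies in $S_p$ if and only if $\Frob_x$ generates a member of the family.

Fix $U$, put $D=\dim U_{\Q}$, and let $\chi$ be the characteristic function of the set of generators of members of the family. By Artin's induction theorem, $\chi=\sum_H r_H\Ind_H^G 1$ with $r_H\in\Q$. The value of $\Ind_H^G1$ at $\Frob_x$ is the number of $\F_p$-points of $C/H$ above $x$. Thus
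\[
|S_p\cap U(\F_p)|=\sum_H r_H\,|(C/H)(\F_p)|\in\M_D \text{.}
\]
It remains to see that $D\leq c$ if $\chi\neq 0$. By the Chebotarev theorem for schemes of finite type over $\Z$ (\cite{Se2}, Chapter 9), the sum of $|k(x)|^{-s}$ over the closed points $x\in U$ with $\chi(\Frob_x)=1$ tends to infinity as $s$ decreases to $D+1$. The points whose residue field is not prime, and those lying over any finite set of primes, make a bounded contribution. Hence $\sum_p|S_p\cap U(\F_p)|\,p^{-s}$ is unbounded. This would be impossible if $c\leq D-1$.
\end{proof}

\begin{lemma}
\label{measures}
Let $W_p\subset\Z_p^M$ be definable, and suppose that $\mu(W_p)=O(p^c)$ with $c\in\Z$. Then $\mu(W_p)\in\M_c$.
\end{lemma}

\begin{proof}
The motivic measure of a bounded definable set is a \textit{positive} constructible function on the point (\cite{CL}, Sections 5, 10 and 12), and it specializes to the $p$-adic measure for large $p$ (\cite{CL2}, Section 9.1). Explicitly, this says that there are finitely many definable families $S_{i,p}\subset\F_p^{M_i}$ and non-zero $R_i\in\Q(T)$, with $R_i(q)\geq 0$ for all real $q>1$, such that
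\[
\mu(W_p)=\sum_i R_i(p)\,|S_{i,p}| \text{.}
\]
All the terms are non-negative, so each one is $O(p^c)$. Therefore $|S_{i,p}|=O(p^{c-\deg R_i})$, and Lemma \ref{finite-sets} applies.
\end{proof}

Applying the lemma to $W_p\setminus W'_p$ and to $W'_p\setminus W_p$, we get the statement that we will use.

\begin{corollary}
\label{approximation}
Let $W_p,W'_p\subset\Z_p^M$ be definable. If their symmetric difference has measure $O(p^c)$, then $\mu(W_p)\equiv\mu(W'_p)\pmod{\M_c}$.
\end{corollary}

\section{Detecting cusp forms}

We now show that a cusp form in the leading term of a function cannot be cancelled by terms of lower dimension. Fix a prime $\ell$. We consider continuous representations of $\Gal(\overline{\Q}/\Q)$ over $\Q_\ell$, and $\Frob_p$ denotes the geometric Frobenius. We normalize Hodge--Tate weights at $\ell$ so that $\Q_\ell(-1)$, on which $\Frob_p$ acts by $p$, has weight $1$. Let us recall the facts that we need.
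\begin{itemize}
\item[(1)] If $Y$ is smooth and projective of dimension $D$ over $\Q$, then $H^k(Y_{\overline{\Q}},\Q_\ell)$ is Hodge--Tate with weights in $[0,D]$ (\cite{Fa2}).
\item[(2)] For each weight $w$ with $t_w\neq 0$, there is a representation $S[w]$, unramified outside $\ell$, on which $\Frob_p$ has trace $t_w(p)$ (\cite{De}). It is Hodge--Tate, and its weights are $0$ and $w-1$ (\cite{Fa1}).
\item[(3)] $S[12]$ has dimension $2$ and its image in $\mathrm{GL}_2(\Q_\ell)$ is open (\cite{Se1}). In particular, every Tate twist of $S[12]$ is absolutely irreducible on every open subgroup.
\end{itemize}
The Hodge--Tate property passes to subquotients, and the weights do not change on restriction to an open subgroup.

\begin{proposition}
\label{criterion}
Let $F$ be a function of $p$ such that
\[
F(p)\equiv R_0(p)+\sum_w a_w\,p^{c-w+1}t_w(p) \pmod{\M_{c-1}}
\]
where $R_0\in\Q(T)$, the sum is finite, $a_w\in\Q$ and $a_{12}\neq 0$. Then for every $R\in\Q(T)$, the primes with $F(p)=R(p)$ have density zero.
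\end{proposition}

\begin{proof}
Subtracting $R$ from $F$ and from $R_0$, we may assume that $R=0$. By resolution of singularities and induction on the dimension, $|Y(\F_p)|$ is, for large $p$, an integral combination of the point counts of smooth projective $\Q$-varieties of dimension at most $\dim Y_{\Q}$. So we may write
\[
F(p)=R_0(p)+\sum_w a_w\,p^{c-w+1}t_w(p)+\sum_{i\geq 1} R_i(p)\,|Y_i(\F_p)|
\]
where $Y_i$ is smooth and projective over $\Q$ and $\deg R_i+\dim Y_i\leq c-1$. Choose a monic polynomial $B$, of degree $\beta$ say, such that all the $BR_i$ and $BT^{c-w+1}$ are polynomials. Put
\[
V=S[12](-(c+\beta-11)) \text{.}
\]
Its weights are $c+\beta-11$ and $c+\beta$. Expand the polynomials and use the Lefschetz trace formula. We get $B(p)F(p)=\Theta(\Frob_p)$ for large $p$, where
\[
\Theta=a_{12}\Tr_V+\sum_j b_j\Tr_{V_j} \text{,}
\]
the $b_j$ are rational, and each $V_j$ is the semisimplification of one of the following:
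\begin{itemize}
\item[(a)] $\Q_\ell(-e)$;
\item[(b)] $S[w](-e)$ with $w\neq 12$;
\item[(c)] $S[12](-e)$ with $e<c+\beta-11$;
\item[(d)] $H^k(Y_{i,\overline{\Q}},\Q_\ell)(-e)$ with $e\leq\beta+\deg R_i$.
\end{itemize}
In cases (a) and (b), no two weights of $V_j$ differ by $11$. In cases (c) and (d), all weights of $V_j$ are less than $c+\beta$. Hence there is no open subgroup on which $V$ is a constituent of some $V_j$.

Let $\Gamma$ be the image of the Galois group acting on $V\oplus\bigoplus_jV_j$. It is a compact $\ell$-adic Lie group, and $\Theta$ is an analytic class function on it. We claim that the zero set of $\Theta$ has empty interior. If not, it contains a coset $\gamma H$ of an open normal subgroup $H$. By linearity, $\Theta(\gamma y)=0$ for all $y\in\Q_\ell[H]$. Now $V$ and the $V_j$ are semisimple $H$-modules, and $V$ is absolutely irreducible and does not occur in any $V_j$. By the density theorem, there is a $y\in\Q_\ell[H]$ which acts as $\gamma^{-1}$ on $V$ and as zero on every $V_j$. This gives $2a_{12}=0$, a contradiction.

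Since $\Theta$ is analytic, its zero set is thus a closed, conjugation-stable set of Haar measure zero. By the Chebotarev theorem, the primes whose Frobenius lies in such a set have density zero (see \cite{Se2}, Chapter 5).
\end{proof}

\section{Counting sections on curves of genus one}
\label{sections}

Let $U_3\subset\PP^9$ be the open subscheme of smooth plane cubics. Let $U_4\subset\mathrm{Gr}(2,10)$ be the open subscheme of pencils of quadrics in $\PP^3$ whose base locus is a smooth curve. In this section $r$ is $3$ or $4$, so that $U_r$ has relative dimension $r^2$ over $\Z$. A point $u\in U_r(\F_p)$ defines a curve $C_u\subset\PP^{r-1}$ of genus one, embedded by a complete linear system of degree $r$, and every such curve comes from a unique $u$. We put $n_u=|C_u(\F_p)|$. By Hasse's bound, $n_u>0$ and $n_u=O(p)$.

\begin{lemma}
\label{mass}
For any function $\phi$ on the integers,
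\[
\sum_{u\in U_r(\F_p)}\phi(n_u)=|\PGL_r(\F_p)|\sum_E\frac{\phi(|E(\F_p)|)}{|\Aut(E)|}
\]
where $E$ runs over the isomorphism classes of elliptic curves over $\F_p$.
\end{lemma}

\begin{proof}
The quotient groupoid $[U_r(\F_p)/\PGL_r(\F_p)]$ is equivalent to the groupoid of pairs $(C,\lambda)$, where $C$ is a curve of genus one over $\F_p$ and $\lambda\in\Pic^r(C)$. We count its objects, weighting each by the inverse of the order of its automorphism group. Since $C$ has a rational point, it is the underlying curve of an elliptic curve $E$, unique up to isomorphism. The pairs with a given $C$ form the quotient of the set $\Pic^r(C)$, which has $|E(\F_p)|$ elements, by the group $E(\F_p)\rtimes\Aut(E)$. Their total weight is therefore $1/|\Aut(E)|$.
\end{proof}

For a polynomial $G\in\Q[X,Y]$, we define a function of $p$ by
\[
\langle G\rangle:=p^{-r^2}\sum_{u\in U_r(\F_p)}G(1/p,\,n_u/p) \text{.}
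\]
The sum $\sum_u n_u^k$ counts the points of the $k$-fold fibre power of the universal curve over $U_r$, which has dimension $r^2+k$. It follows that
\begin{equation}
\label{brackets}
\langle G\rangle\in\M_0 \text{,}\qquad \langle XG\rangle\in\M_{-1} \qquad\text{for all } G \text{.}
\end{equation}

\begin{lemma}
\label{moments}
For every $k\geq 0$,
\[
\langle Y^k\rangle\equiv 1-\sum_{j=10}^{k}\binom{k}{j}p^{-j-1}t_{j+2}(p) \pmod{\M_{-1}} \text{.}
\]
\end{lemma}

\begin{proof}
For an elliptic curve $E$ over $\F_p$ with Frobenius eigenvalues $\alpha$ and $\alpha'$, put $a=\alpha+\alpha'=p+1-|E(\F_p)|$ and
\[
h_j(E)=\sum_{i=0}^{j}\alpha^i\alpha'^{\,j-i}=\sum_{0\leq i\leq j/2}(-1)^i\binom{j-i}{i}p^ia^{j-2i} \text{.}
\]
The Eichler--Selberg trace formula, in the form due to Birch (\cite{Bi}; see also \cite{De}), states that
\[
\sum_E\frac{h_j(E)}{|\Aut(E)|}=
\begin{cases}
p & \text{if $j=0$,}\\
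0 & \text{if $j$ is odd,}\\
-1-t_{j+2}(p) & \text{if $j>0$ is even.}
\end{cases}
\]
With $X=1/p$ and $Y=|E(\F_p)|/p$, we have $a/p=1+X-Y$. Thus $p^{-j}h_j(E)=G_j(X,Y)$ for a polynomial $G_j$ which is congruent to $(1-Y)^j$ modulo $X$. By Lemma \ref{mass},
\[
\langle G_j\rangle=\frac{|\PGL_r(\F_p)|}{p^{r^2-1}}\cdot p^{-j-1}\sum_E\frac{h_j(E)}{|\Aut(E)|} \text{.}
\]
The first factor is a rational function with leading term $1$. Since $\langle G_j\rangle\in\M_0$, (\ref{scaling}) allows us to drop this factor modulo $\M_{-1}$. Together with (\ref{brackets}), this shows that $\langle(1-Y)^j\rangle$ is congruent to $1$ for $j=0$, to $0$ for odd $j$, and to $-p^{-j-1}t_{j+2}(p)$ for even $j>0$. Now expand $Y^k=(1-(1-Y))^k$.
\end{proof}

Let $b\geq 1$ and $N=rb$. The space $H^0(C_u,\OO(b))$ has dimension $N$. As $C_u$ is a complete intersection, the forms of degree $b$ surject onto this space. We define
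\[
\Pi_{r,b}(p):=p^{-r^2-N}\sum_{u\in U_r(\F_p)}|\{s\in H^0(C_u,\OO(b))\mid s\text{ has no zero in }C_u(\F_p)\}| \text{.}
\]

\begin{proposition}
\label{no-zeros}
We have $\Pi_{r,b}\in\M_0$ and
\[
\Pi_{r,b}(p)\equiv\gamma_0-\sum_{j=10}^{N-1}\gamma_j\,p^{-j-1}t_{j+2}(p) \pmod{\M_{-1}}
\]
where
\[
\gamma_j=\frac{1}{j!}\left(\sum_{i=0}^{N-1-j}\frac{(-1)^{i+j}}{i!}+\frac{(-1)^N}{N\,(N-1-j)!}\right) \text{.}
\]
If $N\geq 12$, then $\gamma_{10}>0$.
\end{proposition}

\begin{proof}
Fix $u$. The zero section has a rational zero, so we need only count non-zero sections. Let $S\subset C_u(\F_p)$ have $k$ elements. By Riemann--Roch, the number of non-zero sections vanishing on $S$ is $p^{N-k}-1$ if $k<N$. It is $p-1$ if $k=N$ and $S$ belongs to the linear system $|\OO(b)|$, and it is zero in all other cases. Let $\nu_u$ be the number of ordered $N$-tuples of distinct rational points whose sum belongs to $|\OO(b)|$. By inclusion--exclusion, the proportion of sections without a rational zero is
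\begin{equation}
\label{sieve}
\sum_{k=0}^{N-1}(-1)^kp^{-k}\binom{n_u}{k}(1-p^{k-N})+\frac{(-1)^N}{N!}\cdot\frac{p-1}{p^N}\,\nu_u \text{.}
\end{equation}
The $k$-th term of the sum is the value at $(1/p,n_u/p)$ of a polynomial which is congruent to $(-1)^kY^k/k!$ modulo $X$.

If we allow repeated points, the number of tuples whose sum belongs to $|\OO(b)|$ is exactly $n_u^{N-1}$, because any $N-1$ entries determine the remaining one. Since $N\geq 3$, the same remark shows that at most $\binom{N}{2}n_u^{N-2}$ of these tuples have a repeated point. As $u$ varies, the tuples with a repeated point are the $\F_p$-points of a closed subscheme of the $N$-fold fibre power of the universal curve. By Lemma \ref{finite-sets},
\[
\sum_u\nu_u\equiv\sum_un_u^{N-1} \pmod{\M_{r^2+N-2}} \text{.}
\]
Summing (\ref{sieve}) over $u$ and using (\ref{scaling}) and (\ref{brackets}), we find that $\Pi_{r,b}\in\M_0$ and
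\[
\Pi_{r,b}\equiv\sum_{k=0}^{N-1}\frac{(-1)^k}{k!}\langle Y^k\rangle+\frac{(-1)^N}{N!}\langle Y^{N-1}\rangle \pmod{\M_{-1}} \text{.}
\]
Lemma \ref{moments} now gives the stated congruence, since
\[
\sum_{k=j}^{N-1}\frac{(-1)^k}{k!}\binom{k}{j}+\frac{(-1)^N}{N!}\binom{N-1}{j}=\gamma_j \text{.}
\]
For $N=12$ we have $10!\,\gamma_{10}=1/12$. For $N\geq 13$, the alternating sum in $10!\,\gamma_{10}$ is at least $1/3$, and the other term has absolute value at most $1/26$.
\end{proof}

\begin{lemma}
\label{multiple-zeros}
The proportion of $s\in H^0(C_u,\OO(b))$ which vanish to order at least $2$ at some rational point is $O(1/p)$, uniformly in $u$.
\end{lemma}

\begin{proof}
As $N\geq 3$, a double zero at a given point imposes two independent conditions. So the proportion is at most $n_up^{-2}$.
\end{proof}

\section{Solubility of surfaces in $\PP^3$}

We now turn to forms of degree $d\in\{4,7\}$ in four variables. Thus $M=35$ or $M=120$. Let $W_p\subset\Z_p^M$ be the set of forms which are not soluble. It is definable, and $\mu(W_p)=1-\rho_{d,3}(p)$. For a form $g$ over $\F_{p^k}$, we write $\Nm_k(g)$ for the product of the $k$ forms $g^\sigma$ with $\sigma\in\Gal(\F_{p^k}/\F_p)$. In particular $\Nm_k(g)=g^k$ if $g$ is defined over $\F_p$.

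\begin{lemma}
\label{norms}
If $f\in W_p$ and $\bar{f}\neq 0$, then $\bar{f}=\lambda\prod_i\Nm_{k_i}(g_i)$, where $\lambda\in\F_p^\times$, $k_i\geq 2$, and $g_i$ is a non-constant form over $\F_{p^{k_i}}$.
\end{lemma}

\begin{proof}
Factor $\bar{f}$ over $\F_p$. A repeated factor has the required shape. So does an irreducible factor which is not geometrically irreducible. Suppose that there is a geometrically irreducible factor of multiplicity one. By the Lang--Weil estimate it has $p^2+O(p^{3/2})$ zeros in $\PP^3(\F_p)$, and only $O(p)$ of them are singular points of $\bar{f}=0$. A smooth point lifts by Hensel's lemma, so $f$ is soluble.
\end{proof}

\begin{definition}
A form $\bar{f}$ over $\F_p$ is \textbf{of principal type} if
\[
\bar{f}=\lambda\Nm_2(g)\quad(d=4) \text{,}\qquad \bar{f}=\lambda\Nm_2(g)\Nm_3(L)\quad(d=7) \text{,}
\]
where $\lambda\in\F_p^\times$, $g$ is a quadric over $\F_{p^2}$ which together with its conjugate spans a pencil $u\in U_4(\F_p)$, and $L$ is a linear form over $\F_{p^3}$ whose three conjugates are linearly independent.
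\end{definition}

The quadric $g$ is geometrically irreducible, because $C_u$ is irreducible and lies in no plane. So $\bar{f}$ determines $g$ and $L$ up to scalars and conjugation, and it determines $u$. A pencil has $(p^2-p)/2$ pairs of distinct conjugate members. The forms $L$ are the surjective $\F_p$-linear maps $\F_p^4\to\F_{p^3}$. Hence the number of forms of principal type with a given $u$ is
\[
\eta_4(p)=\tfrac{1}{2}(p-1)(p^2-p) \text{,}\qquad \eta_7(p)=\eta_4(p)\cdot\tfrac{1}{3}\,p^3(p^4-1)(p^2-1)
\]
for $d=4$ and $d=7$ respectively. We put
\[
c_4=-16 \text{,}\qquad c_7=-92 \text{,}
\]
so that $c_d=\deg\eta_d+16-M$. The forms $f$ with reduction of principal type have measure $O(p^{c_d})$.

\begin{lemma}
\label{other-types}
The set of $f\in W_p$ for which $\bar{f}$ is not of principal type has measure $O(p^{c_d-1})$.
\end{lemma}

\begin{proof}
We must show that the number of possible $\bar{f}$ is $O(p^{18})$ for $d=4$ and $O(p^{27})$ for $d=7$. Discard $\bar{f}=0$ and apply Lemma \ref{norms}. We have $\sum_ik_i\deg g_i=d$ with all $k_i\geq 2$.

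If all the $g_i$ are linear, there are $O(p^{3d+1})$ possibilities, and $3d+1$ is $13$ or $22$. Otherwise $\bar{f}=\lambda\Nm_2(g)$ for $d=4$ and $\bar{f}=\lambda\Nm_2(g)\Nm_3(L)$ for $d=7$, with $g$ quadratic and $L$ linear. Indeed, for $d=7$ a factor $\Nm_2(g_i)$ or $\Nm_3(g_i)$ of degree $6$ would leave a factor of degree $1$, which is not allowed.

Up to scalars there are $O(p^{18})$ quadrics $g$ and $O(p^9)$ linear forms $L$. Only $O(p^{17})$ of the quadrics fail the condition in the definition: $O(p^9)$ are rational, and there are $O(p^{15})$ rational pencils outside $U_4$, each with $O(p^2)$ members over $\F_{p^2}$. Only $O(p^7)$ of the forms $L$ fail it, since such a form belongs to one of the $O(p^4)$ rational pencils of planes. Including the choice of $\lambda$, we get the required bounds.
\end{proof}

\begin{proposition}
\label{reduction}
For $d\in\{4,7\}$,
\[
1-\rho_{d,3}(p)\equiv p^{16-M}\eta_d(p)\,\Pi_{4,d}(p) \pmod{\M_{c_d-1}} \text{.}
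\]
\end{proposition}

\begin{proof}
Let $W'_p$ be the set of $f$ such that $\bar{f}$ is of principal type, with pencil $u$, and such that there is no primitive $x\in\Z_p^4$ with $\bar{x}\in C_u(\F_p)$ and $f(x)\equiv 0\pmod{p^2}$. This set is definable, since $\F_{p^2}$ and $\F_{p^3}$ can be described by quantifying over irreducible polynomials.

Fix $\bar{f}$ of principal type. Writing $g=\overline{Q}_1+\sqrt{\bar{\epsilon}}\,\overline{Q}_2$ with $\bar{\epsilon}\in\F_p$ a non-square, we have
\[
\bar{f}=(\overline{Q}_1^2-\bar{\epsilon}\,\overline{Q}_2^2)\,\overline{H}
\]
where $\overline{H}$ is $\lambda$ or $\lambda\Nm_3(L)$. The curve $C_u$ is given by $\overline{Q}_1=\overline{Q}_2=0$. Choose lifts $Q_1$, $Q_2$, $\epsilon$, $H$ to $\Z_p$. The forms reducing to $\bar{f}$ are
\[
f=(Q_1^2-\epsilon Q_2^2)H+pf_1 \text{,}
\]
with $f_1$ distributed according to Haar measure on $\Z_p^M$. The restriction $s$ of $\bar{f}_1$ to $C_u$ is then uniformly distributed in $H^0(C_u,\OO(d))$. If $\bar{x}\in C_u(\F_p)$, then $f(x)\equiv pf_1(x)\pmod{p^2}$. Thus $f\in W'_p$ if and only if $s$ has no rational zero. Summing over $\bar{f}$, we obtain
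\[
\mu(W'_p)=p^{-M}\eta_d(p)\cdot p^{16}\,\Pi_{4,d}(p) \text{.}
\]
By Corollary \ref{approximation} and Lemma \ref{other-types}, it now suffices to show that, among the forms reducing to a fixed $\bar{f}$ of principal type, the symmetric difference of $W_p$ and $W'_p$ has relative measure $O(1/p)$.

Suppose that $s$ has a simple zero at a rational point. There the differentials of $\overline{Q}_1$, $\overline{Q}_2$ and $\bar{f}_1$ are independent. By Hensel's lemma, the system $Q_1=Q_2=f_1=0$ has a solution in $\PP^3(\Q_p)$, and this is a zero of $f$. So for $f\in W_p\setminus W'_p$, the section $s$ vanishes to order at least $2$ at a rational point. By Lemma \ref{multiple-zeros}, this has relative measure $O(1/p)$.

Now suppose that $f\in W'_p$ has a primitive zero $x$. Then $\bar{x}\notin C_u$. Since $\bar{\epsilon}$ is not a square, $\overline{Q}_1^2-\bar{\epsilon}\,\overline{Q}_2^2$ does not vanish at $\bar{x}$, and so $\overline{H}(\bar{x})=0$. This is impossible for $d=4$. For $d=7$, it forces $\bar{x}$ to be the common zero $v$ of the three conjugates of $L$. Fix a primitive lift $\tilde{v}$ of $v$, and scale $x$ so that $x\equiv\tilde{v}\pmod{p}$. As $v$ is a singular point of $\bar{f}=0$, we get $f(\tilde{v})\equiv f(x)=0\pmod{p^2}$. This prescribes the value of $\bar{f}_1$ at $v$, which is a condition of relative measure $1/p$.
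\end{proof}

\begin{theorem}
\label{main}
Let $d=4$ or $d=7$. For every $R\in\Q(T)$, the set of primes with $\rho_{d,3}(p)=R(p)$ has density zero. Moreover, the congruence (\ref{quartic-formula}) holds modulo $\M_{-17}$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} and (\ref{scaling}),
\begin{align*}
1-\rho_{4,3}(p)&\equiv\tfrac{1}{2}\,p^{-16}\,\Pi_{4,4}(p) \pmod{\M_{-17}} \text{,}\\
1-\rho_{7,3}(p)&\equiv\tfrac{1}{6}\,p^{-92}\,\Pi_{4,7}(p) \pmod{\M_{-93}} \text{.}
\end{align*}
Apply Proposition \ref{no-zeros} with $N=16$ and $N=28$. The coefficient of $p^{c_d-11}\tau(p)$ is $-\gamma_{10}/2$ or $-\gamma_{10}/6$, which is not zero. The first assertion follows from Proposition \ref{criterion} with $c=c_d$. For $N=16$ we have
\[
\gamma_0=\sum_{i=0}^{16}\frac{(-1)^i}{i!} \text{,}\qquad 10!\,\gamma_{10}=\frac{11}{30}+\frac{1}{1920}=\frac{47}{128} \text{,}\qquad 14!\,\gamma_{14}=\frac{1}{16} \text{.}
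\]
The other $\gamma_j$ multiply traces which vanish. This gives (\ref{quartic-formula}).
\end{proof}

\begin{corollary}
No finite collection of rational functions takes the value $\rho_{4,3}(p)$ at every prime of a set of positive density. In particular, $\rho_{4,3}(p)$ is not given by a rational function on any reduced residue class, nor on the primes with a given Frobenius class in a finite Galois extension of $\Q$.
\end{corollary}

\begin{remark}
We do not determine all the pairs $(d,n)$ for which $\rho_{d,n}$ is rational. In particular, the case of plane quartics is not decided here. For surfaces of even degree $d\geq 6$, the two conjugate halves of a norm meet in a curve of higher genus, and we have no substitute for Lemma \ref{moments}.
\end{remark}

\section{Cyclic covers of the plane}

Finally, we apply the case $r=3$ of Section \ref{sections}. Let $m$ be a prime, and let $f$ be a form of degree $3m$ in $x=(x_0,x_1,x_2)$, so that now $M=\binom{3m+2}{2}$. Let $\sigma_m(p)$ be the measure of the set of $f\in\Z_p^M$ for which
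\[
y^m=f(x)
\]
has a solution over $\Q_p$ with $x\neq 0$. These surfaces are analogues of the hyperelliptic and superelliptic curves of \cite{BCF2} and \cite{BK1}. For $m=2$ they are the K3 surfaces of degree $2$.

\begin{theorem}
\label{covers}
For every prime $m$ and every $R\in\Q(T)$, the set of primes $p\equiv 1\pmod{m}$ with $\sigma_m(p)=R(p)$ has density zero.
\end{theorem}

\begin{proof}
Let $W_p$ be the definable set of $f$ for which there is no solution. Suppose that $\bar{f}$ is not of the form $\lambda\bar{g}^m$ with $\lambda\in\F_p$ and $\bar{g}$ a cubic over $\F_p$. By unique factorization, $\bar{f}$ is then not an $m$-th power over $\overline{\F}_p$. Since $m$ is prime, $y^m-\bar{f}$ is geometrically irreducible. By the Lang--Weil estimate it has an $\F_p$-point with $y\neq 0$, and this point lifts. There is also a solution if $\bar{f}=\lambda\bar{g}^m\neq 0$ and $\lambda$ is an $m$-th power. So for $f\in W_p$, either $\bar{f}=0$, or $\bar{f}=\lambda\bar{g}^m$ where $\lambda$ is not an $m$-th power. The forms with $\bar{f}=0$ or with $\bar{g}$ singular have measure $O(p^{9-M})$.

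Now fix $\bar{f}=\lambda\bar{g}^m$, where $\lambda$ is not an $m$-th power and $\bar{g}$ defines $u\in U_3(\F_p)$. Choose lifts and write $f=\lambda g^m+pf_1$. The restriction $s$ of $\bar{f}_1$ to $C_u$ is uniformly distributed in $H^0(C_u,\OO(3m))$. Let $y^m=f(x)$ be a solution. After scaling we may take $x$ primitive. Then $\bar{g}(\bar{x})=0$, so $p$ divides $y$. Hence $p^2$ divides $f(x)$, and $s(\bar{x})=0$. Conversely, a simple rational zero of $s$ lifts to a solution of $g=f_1=0$, which gives a solution with $y=0$.

Let $W'_p$ be the set of $f$ which have a reduction of this kind and for which $s$ has no rational zero. The last condition says that $f$ has no primitive zero modulo $p^2$, so $W'_p$ is definable. We have shown that $W'_p\subset W_p$, and by Lemma \ref{multiple-zeros} the difference has measure $O(p^{9-M})$. By Corollary \ref{approximation},
\[
1-\sigma_m(p)=\mu(W'_p)+E(p) \qquad\text{with } E\in\M_{9-M} \text{.}
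\]
If $p\equiv 1\pmod{m}$, there are $(p-1)(m-1)/m$ forms $\bar{f}$ for each $u$. So on these primes, $1-\sigma_m$ agrees with the function
\[
F(p):=\frac{m-1}{m}\,(p-1)\,p^{9-M}\,\Pi_{3,3m}(p)+E(p) \text{.}
\]
Here $N=9m\geq 18$. By (\ref{scaling}) and Proposition \ref{no-zeros}, $F$ satisfies the hypothesis of Proposition \ref{criterion} with $c=10-M$. Hence the primes with $F(p)=1-R(p)$ have density zero, and the theorem follows.
\end{proof}

\end{document}
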